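# The pluriharmonic Lewy theorem from Borsuk's antipodal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong and Wang proved that a locally injective pluriharmonic map from a domain in $\mathbb C^n$ to $\mathbb C^n$ has nonvanishing real Jacobian. The known proofs rest on the Milnor fibration and on A'Campo's theorem on the Lefschetz number of the monodromy. We give a short direct proof from the curve selection lemma, one explicit differential equation, and Borsuk's antipodal theorem. The same vector field also gives Zhong and Wang's homological criterion for critical points, again without the Milnor fibration or A'Campo's theorem.

## 1. Introduction

A map is *pluriharmonic* if each of its real components is locally the real part of a holomorphic function. We give a new proof of the following theorem [ZW, Theorem 1.3].

**Theorem 1.** *Let $\Omega\subset\mathbb C^n$ be a domain, $n\ge1$, let $F:\Omega\to\mathbb C^n$ be pluriharmonic, and let $p\in\Omega$. The following are equivalent:*

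1. *$F$ is injective on a neighbourhood of $p$;*
2. *the real Jacobian of $F$ at $p$ is nonzero;*
3. *$F$ is a local real-analytic diffeomorphism at $p$.*

### Previous results

The case $n=1$ is Lewy's theorem [Lew]. Its analogue for harmonic maps of $\mathbb R^3$ is false [W]. The pluriharmonic question is due to Hengartner [BL, Problem 3.10(a)]. The case $n=2$ was stated by Naser [N] and proved by Kalaj [K]. Zhong and Wang [ZW] settled all dimensions, and Kalaj and Zhong [KZ] gave a variant of their proof.

Both all-dimensional proofs show that a counterexample would produce a critical holomorphic germ whose Milnor fibre is rationally acyclic. This uses the Milnor fibration for possibly nonisolated singularities, together with the comparison of its sphere and tube versions. Both proofs then invoke A'Campo's theorem [A], which says that the monodromy of a critical germ has Lefschetz number zero. That theorem carries the main difficulty. Its standard proofs use resolution of singularities or Lê's construction with polar curves [Lê].

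### What is new

Our proof uses no fibration, stratification, resolution, or theorem about monodromy. Beyond calculus and the basic theory of ordinary differential equations, it needs two classical facts.

**Curve selection lemma** ([Ł2]; see also [BV], and [M, §3] for polynomials). *Let $f$ be a real-valued real-analytic function near $x_0\in\mathbb R^N$. If $x_0$ lies in the closure of $\{f>0\}$, then there is a real-analytic curve $\gamma:(-\delta,\delta)\to\mathbb R^N$ with $\gamma(0)=x_0$ and $f(\gamma(s))>0$ for $0<s<\delta$.*

**Borsuk's theorem** [H, Proposition 2B.6]. *An odd continuous map $S^m\to S^m$ is not homotopic to a constant.*

The first of these is already an ingredient of Milnor's fibration theorem. We prove the following statement, in which only one component of the map has to be pluriharmonic.

**Theorem 2.** *Let $F$ be a continuous injective map from a neighbourhood of $0\in\mathbb C^n$ into $\mathbb R^{2n}$. Suppose that*
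$$\langle F-F(0),e\rangle=\operatorname{Re}q$$
*for a unit vector $e\in\mathbb R^{2n}$ and a holomorphic function $q$ with $q(0)=0$. Then $dq_0\ne0$.*

*Theorem 2 implies Theorem 1.* The implication (2)⇒(3) is the inverse function theorem, and (3)⇒(1) is clear. Suppose that (1) holds and (2) fails, and take $p=0$. Choose a unit vector $e$ orthogonal to the image of $dF_0$. Near $0$, write $\langle F-F(0),e\rangle=\operatorname{Re}q$ with $q$ holomorphic and $q(0)=0$. Then $\operatorname{Re}dq_0=0$. Since $dq_0$ is complex linear, $dq_0=0$, contrary to Theorem 2. ∎

### The idea

Suppose first that $q$ is a quadratic form, so that $q(-z)=q(z)$. On a small sphere, $F(z)-F(-z)$ is then odd, nowhere zero, and orthogonal to $e$. Borsuk's theorem forbids this.

The symmetry $z\mapsto-z$ is the time-$\pi$ map of $\dot z=iz$, and it preserves $q$ because of Euler's identity $dq_z(z)=2q(z)$. For an arbitrary critical germ, we correct the field $z$ so that Euler's identity holds up to an arbitrarily small error. The correction has length at most $k|z|$ for a fixed $k<1$, so it cannot undo a half-turn. The same argument then applies.

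Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, recovers the homological criterion of [ZW].

## 2. Proof of Theorem 2

Write $B_R=\{|z|\le R\}$, $S_r=\{|z|=r\}$ and $q'=(\partial q/\partial z_1,\dots,\partial q/\partial z_n)$. Then
$$|dq_z(v)|\le|q'(z)|\,|v|,\qquad dq_z\big(\overline{q'(z)}\big)=|q'(z)|^2.$$
The defect in Euler's identity is
$$P(z)=dq_z(z)-2q(z).$$

**Lemma 1.** *Let $q$ be holomorphic near $0$, with $q(0)=0$ and $dq_0=0$. There are $R>0$ and $k\in[\frac12,1)$ such that*
$$|P(z)|\le k\,|z|\,|q'(z)|\qquad(z\in B_R).$$

*Proof.* Otherwise $(0,1)$ lies in the closure of
$$\{(z,\kappa)\in\mathbb C^n\times\mathbb R:\ |P(z)|^2>\kappa^2|z|^2|q'(z)|^2\}.$$
Curve selection gives a real-analytic curve $(z(s),\kappa(s))$ with $z(0)=0$ and $\kappa(0)=1$, along which
$$|P(z)|>\kappa\,|z|\,|q'(z)|\qquad\text{for small }s>0.\tag{1}$$
Since $P(0)=0$, the curve $z(s)$ is not identically zero. Let $a\ge1$ be its order of vanishing at $s=0$, so that $s\dot z=az+o(|z|)$. Put $Q(s)=q(z(s))$, and define $\lambda(s)\in\mathbb C$ and a constant $c$ as follows.

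- If $Q\equiv0$, put $\lambda=s/a$ and $c=1$.
- Otherwise $Q$ vanishes to a finite order $b$, and $b\ge2a$ because $q(z)=O(|z|^2)$. Put $\lambda=2Q/\dot Q=(2/b+o(1))s$ and $c=2a/b$.

In both cases
$$dq_z(\lambda\dot z)=\lambda\dot Q=2Q,\qquad \lambda\dot z=cz+o(|z|),\qquad 0<c\le1.$$
Hence
$$|P(z)|=|dq_z(z-\lambda\dot z)|\le(1-c+o(1))\,|z|\,|q'(z)|.$$
This contradicts (1), since $\kappa(s)\to1$. ∎

**Lemma 2.** *Let $\frac12\le k<1$. If a $C^1$ path $z:[0,\pi]\to\mathbb C^n\setminus\{0\}$ satisfies $|\dot z-iz|\le k|z|$, then*
$$|z(\pi)-z(0)|\ge|z(0)|\sin k\pi.$$

*Proof.* The path $w(t)=e^{-it}z(t)$ satisfies $|\dot w|\le k|w|$. So $w/|w|$ moves on the unit sphere with speed at most $k$. The angle between $w(0)=z(0)$ and $w(\pi)=-z(\pi)$ is therefore at most $k\pi$. Thus the angle between $z(0)$ and $z(\pi)$ is at least $(1-k)\pi\in(0,\frac\pi2]$. It follows that the distance from $z(0)$ to the ray through $z(\pi)$ is at least $|z(0)|\sin((1-k)\pi)=|z(0)|\sin k\pi$. ∎

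*Proof of Theorem 2.* Suppose that $dq_0=0$. Take $k$ and $R$ from Lemma 1, with $R$ so small that $F$ and $q$ are defined on a neighbourhood of $B_R$.

**Step 1: a vector field.** For $\sigma\ge0$ put
$$V_\sigma(z)=z-\frac{\sigma P(z)}{1+\sigma|q'(z)|^2}\,\overline{q'(z)}.$$
This is smooth in $(\sigma,z)$, including at the critical points of $q$. By Lemma 1, on $B_R$ we have
$$|V_\sigma(z)-z|\le k|z|\tag{2}$$
and, for $\sigma>0$,
$$\big|dq_z(V_\sigma(z))-2q(z)\big|=\frac{|P(z)|}{1+\sigma|q'(z)|^2}\le\frac{R\,|q'(z)|}{1+\sigma|q'(z)|^2}\le\frac{R}{2\sqrt\sigma}.\tag{3}$$

**Step 2: its flow.** Fix $0<r<e^{-2\pi}R$ and solve
$$\dot z=iV_\sigma(z),\qquad z(0)\in S_r.$$
By (2), $|\dot z|\le2|z|$, so $re^{-2t}\le|z(t)|\le re^{2t}$. The solution therefore exists for $0\le t\le\pi$ and stays in $B_R\setminus\{0\}$.

Let $h_\sigma:S_r\to B_R$ be the time-$\pi$ map. It is jointly continuous in $(\sigma,z)$, and $h_0(z)=-z$. By (2) and Lemma 2,
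$$|h_\sigma(z)-z|\ge r\sin k\pi\qquad(z\in S_r,\ \sigma\ge0).\tag{4}$$
Along a solution,
$$\frac{d}{dt}\big(e^{-2it}q(z)\big)=ie^{-2it}\big(dq_z(V_\sigma(z))-2q(z)\big).$$
Integrating over $[0,\pi]$ and using (3), we get
$$|q(h_\sigma(z))-q(z)|\le\frac{\pi R}{2\sqrt\sigma}\qquad(z\in S_r,\ \sigma>0).\tag{5}$$

**Step 3: Borsuk's theorem.** Since $F$ is continuous and injective on the compact ball $B_R$, there is an $\varepsilon>0$ such that $|F(z)-F(w)|\ge\varepsilon$ whenever $z,w\in B_R$ and $|z-w|\ge r\sin k\pi$. By (4), the formula
$$G_\sigma(z)=\frac{F(z)-F(h_\sigma(z))}{|F(z)-F(h_\sigma(z))|}$$
defines a continuous family of maps $S_r\to S^{2n-1}$, and its denominator is at least $\varepsilon$ for every $\sigma\ge0$.

The map $G_0$ is odd. On the other hand, (5) gives
$$|\langle G_\sigma(z),e\rangle|\le\frac{|q(z)-q(h_\sigma(z))|}{\varepsilon}\le\frac{\pi R}{2\varepsilon\sqrt\sigma}<1$$
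for large $\sigma$. For such $\sigma$, the map $G_\sigma$ omits the point $e$, so it is homotopic to a constant. Hence so is $G_0$, which contradicts Borsuk's theorem. ∎

This completes the proof of Theorem 1.

## 3. The homological criterion

Zhong and Wang deduce Theorem 1 from the following result [ZW, Theorem 1.2], which they prove with A'Campo's theorem. We show that it also follows from the field $V_\sigma$.

**Theorem 3.** *Let $q:(\mathbb C^n,0)\to(\mathbb C,0)$ be a nonconstant holomorphic germ, and put $X_\theta=\{\operatorname{Re}(e^{-i\theta}q)=0\}$ for $\theta\in\mathbb R$. The following are equivalent:*

1. *$dq_0\ne0$;*
2. *every $X_\theta$ is a smooth real-analytic hypersurface at $0$;*
3. *for some $\theta$, the group $H_j(X_\theta,X_\theta\setminus\{0\};\mathbb Q)$ is $\mathbb Q$ for $j=2n-1$ and zero otherwise.*

All homology below has rational coefficients, and *acyclic* means having the homology of a point. In this section only, we use four more standard facts.

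- **Triangulation.** A compact semianalytic set is homeomorphic to a finite polyhedron [Ł1]. It is therefore a retract of a neighbourhood [H, Theorem A.7].
- **Conic structure.** If $X$ is a real-analytic set containing $0$, then for small $r$ the set $X\cap B_r$ is homeomorphic to the cone on $X\cap S_r$, with $0$ as vertex [BV].
- **Alexander duality.** If $K$ is a nonempty proper compact locally contractible subset of $S^m$, then $\widetilde H_j(S^m\setminus K)\cong\widetilde H^{m-j-1}(K)$ [H, §3.3].
- **Lefschetz's theorem.** Every continuous self-map of an acyclic finite polyhedron has a fixed point [H, Theorem 2C.3].

**Lemma 3.** *Let $q$, $k$ and $R$ be as in Lemma 1, and let $0<r<R$. Then $A=S_r\cap\{\operatorname{Re}q\ge0\}$ has a continuous self-map without fixed points.*

*Proof.* We adjust the flow so that it stays on $S_r$. Let $(v,z)=\sum v_j\bar z_j$. On $S_r$, write $V=V_\sigma$ and put
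$$\tau=\frac{\operatorname{Im}(V,z)}{\operatorname{Re}(V,z)},\qquad W=(1-i\tau)V.$$
By (2), $\operatorname{Re}(V,z)\ge(1-k)r^2$ and $|\tau|\le k/(1-k)$. The number $(W,z)=(1+\tau^2)\operatorname{Re}(V,z)$ is real, so $iW$ is tangent to $S_r$. Moreover,
$$|z|^2-|W-z|^2=(1+\tau^2)\big(|z|^2-|V-z|^2\big)\ge(1-k^2)|z|^2,$$
so $|W-z|\le k|z|$. By Lemma 2, the time-$\pi$ map $g_\sigma:S_r\to S_r$ of the field $iW$ moves every point by at least $d=r\sin k\pi$.

By (3), along this flow the function $y(t)=q(z(t))$ satisfies
$$\dot y=2(i+\tau)y+O(\sigma^{-1/2}).$$
Solving this linear equation gives
$$y(\pi)=\exp\Big(2\int_0^\pi\tau\,dt\Big)\,y(0)+O(\sigma^{-1/2}),$$
where the implied constants depend only on $k$ and $R$. The exponential is real and positive, so $\operatorname{Re}(q\circ g_\sigma)\ge-C\sigma^{-1/2}$ on $A$, with $C$ independent of $\sigma$. By compactness of $S_r$, any given neighbourhood of $A$ contains $g_\sigma(A)$ for large $\sigma$.

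Choose a retraction $\rho:U\to A$ of a neighbourhood $U$ of $A$, and shrink $U$ so that $|\rho(x)-x|<d$ on $U$. For large $\sigma$, the map $\rho\circ g_\sigma:A\to A$ is defined and has no fixed point. ∎

*Proof of Theorem 3.* The implicit function theorem gives (1)⇒(2), and (2)⇒(3) is clear.

Assume condition (3). Replacing $q$ by $e^{-i\theta}q$, we may take $\theta=0$. For small $r$, the conic structure shows that $L=X_0\cap S_r$ satisfies $\widetilde H_{j-1}(L)\cong H_j(X_0,X_0\setminus\{0\})$. So $L$ has the homology of $S^{2n-2}$. By Alexander duality, $S_r\setminus L$ has the homology of two points.

This complement is the disjoint union of the relatively open sets $S_r\cap\{\pm\operatorname{Re}q>0\}$. Both are nonempty by the maximum principle, so both are acyclic. One of them is $S_r\setminus A$, where $A=S_r\cap\{\operatorname{Re}q\ge0\}$. By Alexander duality again, $A$ is acyclic. Lefschetz's theorem now gives a fixed point for every continuous self-map of $A$. By Lemma 3, $dq_0\ne0$. ∎

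## 4. Sources of the ideas

The reduction to a critical scalar component goes back to Lewy and is also used in [K, ZW, KZ]. Lemma 1 is a relative of the Bochnak–Łojasiewicz inequality $|q|\le C|z||q'|$. Comparing orders of vanishing along an arc is the standard way to prove such estimates; see [M, §4] and [KMP, §4].

The maps $h_\sigma$ are an explicit, approximate substitute for Lê's monodromy without fixed points [Lê], although we use no result of that paper. Lemma 2 is in the spirit of Yorke's lower bound for periods [Y]. The passage from local homology to acyclic sign regions in the proof of Theorem 3 follows [ZW].

To my knowledge, the inequality of Lemma 1 with $k<1$, the field $V_\sigma$, and their combination with Borsuk's theorem are new.

## References

[A] N. A'Campo, *Le nombre de Lefschetz d'une monodromie*, Indag. Math. 35 (1973), 113–118.

[BL] D. Bshouty and A. Lyzzaik, *Problems and conjectures in planar harmonic mappings*, J. Analysis 18 (2010), 69–81.

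[BV] D. Burghelea and A. Verona, *Local homological properties of analytic sets*, Manuscripta Math. 7 (1972), 55–66.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[K] D. Kalaj, *A Lewy-type theorem for pluriharmonic mappings in $\mathbb C^2$ and bi-Lipschitz quasiconformal harmonic maps*, arXiv:2608.11948v2 (2026).

[KZ] D. Kalaj and D. Zhong, *Local and global invertibility of pluriharmonic mappings*, later version of arXiv:2608.11948 (2026).

[KMP] K. Kurdyka, T. Mostowski and A. Parusiński, *Proof of the gradient conjecture of R. Thom*, Ann. of Math. 152 (2000), 763–792.

[Lê] Lê Dũng Tráng, *La monodromie n'a pas de points fixes*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 409–427.

[Lew] H. Lewy, *On the non-vanishing of the Jacobian in certain one-to-one mappings*, Bull. Amer. Math. Soc. 42 (1936), 689–692.

[Ł1] S. Łojasiewicz, *Triangulation of semi-analytic sets*, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 449–474.

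[Ł2] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS lecture notes, 1965.

[M] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.

[N] M. Naser, *A generalization of a theorem of Lewy on harmonic mappings*, 1973; cited after [ZW, KZ].

[W] J. C. Wood, *Lewy's theorem fails in higher dimensions*, Math. Scand. 69 (1991), 166.

[Y] J. A. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969), 509–512.

[ZW] D. Zhong and Z.-G. Wang, *An all-dimensional Lewy theorem for pluriharmonic mappings via Milnor monodromy*, arXiv:2609.31212 (2026).
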